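\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\ones}{\vec{1}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PRE}{\textsf{PRE}}
\newcommand{\GPTS}{\textsf{GPTS}}
\newcommand{\ax}[1]{\textbf{#1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{An Elementary Completeness Proof for\\ Probabilistic Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
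\maketitle

\begin{abstract}
R\'o\.zowski and Silva axiomatised language equivalence of Probabilistic Regular Expressions (\PRE), and derived completeness from the theory of proper functors on convex algebras. We give a short, self-contained proof of their soundness and completeness theorem. After a transition system is conditioned on successful termination, elementary linear algebra shows that any two equivalent states solve a common system of equations.
\end{abstract}

\section{Introduction}

Salomaa~\cite{Salomaa} proved his axioms for regular expressions complete by showing that equivalent expressions solve a common finite system of equations, and that such a system has provably only one solution. For ordinary languages the common system is easy to find: it is the product of two deterministic automata.

R\'o\.zowski and Silva~\cite{RS} proved the corresponding theorem for Probabilistic Regular Expressions (\PRE). Determinising a probabilistic system yields infinitely many states, and their proof takes a categorical route instead. It rests on three substantial results: Milius's characterisation of the rational fixpoint of a proper functor~\cite{Milius}, the finite presentability of finitely generated convex algebras~\cite{SW15}, and the properness of a particular functor on these algebras, which Sokolova and Woracek~\cite{SW18} established using Kakutani's fixed point theorem.

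In this paper we show that Salomaa's plan can be carried out directly. The obstacle is that the coefficients in each equation must add up to at most one, since otherwise the equation cannot be written in the syntax. We remove it by dividing the language of each state by its total mass. The mass of a combination of states can then be read off its coefficients. Equivalent combinations therefore have the same coefficient sum, and the required bound becomes a one-line calculation.

The contributions are the following.
\begin{itemize}
\item We prove soundness by calculating with formal power series, without passing through bisimilarity (Section~\ref{sec:sound}).
\item We prove completeness, for all expressions and all parameters in $[0,1]$, with two explicit matrix constructions in place of the three results above (Section~\ref{sec:complete}).
\end{itemize}
Only definitions are imported from~\cite{RS}. Four standard lemmas, which have counterparts there, are proved in the appendix. Section~\ref{sec:discussion} gives the origin of each ingredient.

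\section{Probabilistic Regular Expressions}\label{sec:pre}

\noindent\textbf{Syntax.} Fix a finite alphabet $A$, and write $\ol p=1-p$. Expressions are given by
\[
e,f\in\Exp ::= \zero\mid\one\mid a\in A\mid e\oplus_p f\mid e\seq f\mid e^{[p]}\qquad(p\in[0,1]),
\]
where $\seq$ binds more tightly than $\oplus_p$. The probability $E(e)$ of immediate termination is defined by
\begin{gather*}
E(\one)=1,\qquad E(\zero)=E(a)=0,\qquad E(e\oplus_p f)=pE(e)+\ol pE(f),\\
E(e\seq f)=E(e)E(f),\qquad
E(e^{[p]})=\begin{cases}\ol p/(1-pE(e))&\text{if }pE(e)<1,\\0&\text{otherwise.}\end{cases}
\end{gather*}

\head{Axiomatisation.} Let $\equiv$ be the least congruence on $\Exp$ closed under the laws in Figure~\ref{fig:axioms}, which are those of~\cite{RS}.\footnote{In the axiom table of the arXiv version of~\cite{RS}, a misprint interchanges $f$ and $g$ on the right of \ax{D2}. We state the law as it is used throughout that paper.}

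\begin{figure}[ht]
\[
\begin{array}{ll@{\qquad}ll}
\ax{C1}& e\equiv e\oplus_p e & \ax{0S}& \zero\seq e\equiv\zero\\[2pt]
\ax{C2}& e\equiv e\oplus_1 f & \ax{S0}& e\seq\zero\equiv\zero\\[2pt]
\ax{C3}& e\oplus_p f\equiv f\oplus_{\ol p}e & \ax{1S}& \one\seq e\equiv e\\[2pt]
\ax{C4}& (e\oplus_p f)\oplus_q g\equiv e\oplus_{pq}(f\oplus_{\ol pq/(1-pq)}g) & \ax{S1}& e\seq\one\equiv e\\[2pt]
\ax{D1}& (e\oplus_p f)\seq g\equiv e\seq g\oplus_p f\seq g & \ax{S}& e\seq(f\seq g)\equiv(e\seq f)\seq g\\[2pt]
\ax{D2}& e\seq(f\oplus_p g)\equiv e\seq f\oplus_p e\seq g & \ax{Unroll}& e\seq e^{[p]}\oplus_p\one\equiv e^{[p]}\\[2pt]
\ax{Tight}& (e\oplus_p\one)^{[q]}\seq\one\equiv e^{[pq/(1-\ol pq)]} & \ax{Div}& \one^{[1]}\equiv\zero
\end{array}
\]
\[
\ax{Unique}\quad\frac{g\equiv e\seq g\oplus_p f\qquad E(e)=0}{g\equiv e^{[p]}\seq f}
\]
\caption{The inference system. A law applies only when its denominators are nonzero.}\label{fig:axioms}
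\end{figure}

\head{Finite sums.} A \emph{choice term} is built from variables using the operations $\oplus_p$. Reading $s\oplus_p t$ as $ps+\ol pt$, it determines a probability distribution on its variables. The following fact is classical~\cite{Stone}; see Appendix~\ref{app:sums}.

\begin{lemma}\label{lem:sums}
Choice terms with the same distribution are provably equal by \ax{C1}--\ax{C4}.
\end{lemma}

For finitely many $p_i\ge0$ with $\sum_ip_i\le1$, we may therefore write $\bigoplus_ip_i\cdot e_i$ for a choice that gives weight $p_i$ to $e_i$ and the remaining weight to $\zero$. A sum with one summand is written $p\cdot e$. By Lemma~\ref{lem:sums}, we can reorder and regroup summands, flatten nested sums, merge equal summands, and drop those that are $\zero$ or have weight zero. By \ax{D1}, \ax{D2}, \ax{0S} and \ax{S0}, sequencing distributes over these sums on both sides.

\section{Operational Semantics of \PRE}\label{sec:semantics}

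\noindent\textbf{Transition systems.} We present a finite \emph{generative probabilistic transition system} (\GPTS) as $\cA=(Q,o,M)$. Here $Q$ is a finite set, $o$ is a nonnegative column vector indexed by $Q$, and $M=(M_a)_{a\in A}$ is a family of nonnegative $Q\times Q$ matrices, subject to
\begin{equation}\label{eq:gpts}
o+\sum_aM_a\ones\le\ones .
\end{equation}
The vector $\ones$ has all entries equal to $1$, and inequalities are entrywise. Put $M_\epsilon=I$ and $M_{aw}=M_aM_w$. The \emph{language} of a state $q$ is the function $L_q(w)=(M_wo)_q$ on $A^*$.

\head{Antimirov derivatives.} For a letter $a$, the derivative $\partial_ae$ is a finitely supported function $\Exp\to[0,1]$. Write $\delta_e$ for the point mass at $e$, and $\mu\seq f$ for the image of such a function $\mu$ under $h\mapsto h\seq f$. The definition of~\cite{RS}, modelled on~\cite{Antimirov}, reads
\begin{gather*}
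\partial_a\zero=\partial_a\one=0,\qquad\partial_aa=\delta_\one,\qquad\partial_ab=0\quad(b\in A,\ b\neq a),\\
\partial_a(e\oplus_pf)=p\,\partial_ae+\ol p\,\partial_af,\qquad
\partial_a(e\seq f)=(\partial_ae)\seq f+E(e)\,\partial_af,\\
\partial_a(e^{[p]})=\begin{cases}\frac{p}{1-pE(e)}\,(\partial_ae)\seq e^{[p]}&\text{if }pE(e)<1,\\0&\text{otherwise.}\end{cases}
\end{gather*}
Each clause preserves the inequality $E(e)+\sum_{a,h}\partial_ae(h)\le1$. The language $\sem e$ is defined by
\begin{equation}\label{eq:sem}
\sem e(\epsilon)=E(e),\qquad\sem e(aw)=\sum_h\partial_ae(h)\,\sem h(w).
\end{equation}
Call $h$ a \emph{successor} of $e$ if $\partial_ae(h)>0$ for some $a$. The next two lemmas are structural inductions, carried out in Appendix~\ref{app:derivatives}.

\begin{lemma}\label{lem:finite}
Every expression lies in a finite set of expressions closed under successors.
\end{lemma}

\begin{lemma}[Expansion]\label{lem:expansion}
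For every $e\in\Exp$ we have $e\equiv E(e)\cdot\one\oplus\bigoplus_{a,h}\partial_ae(h)\cdot a\seq h$.
\end{lemma}

A finite set $Q$ closed under successors is a \GPTS, with $o_q=E(q)$ and $M_a(q,r)=\partial_aq(r)$. By~\eqref{eq:sem}, its state $q$ has language $\sem q$.

\section{Roadmap}\label{sec:roadmap}

Our goal is to prove that $e\equiv f$ if and only if $\sem e=\sem f$. For soundness, we express each operation on expressions as an operation on power series and check the axioms there.

For completeness, we regard $e$ and $f$ as states of one \GPTS\ and proceed in four steps.
\begin{enumerate}
\item Each \GPTS, read as a system of equations, has exactly one solution up to $\equiv$.
\item Solutions can be transported along matrices that commute with the transitions.
\item Conditioning on termination reduces the problem to a \GPTS\ in which every language has mass one.
\item In such a \GPTS, finitely many pairs of equivalent distributions generate all the others. These pairs are the states of the common system.
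\end{enumerate}

\section{Soundness}\label{sec:sound}

The functions $A^*\to\mathbb R$ form the algebra of noncommutative power series, with product $(FG)(w)=\sum_{uv=w}F(u)G(v)$. Any $F$ with $F(\epsilon)\ne0$ is invertible, since it is a nonzero multiple of some $1-G$ with $G(\epsilon)=0$, whose inverse is $\sum_nG^n$.

\begin{lemma}\label{lem:series}
We have $\sem\zero=0$, $\sem\one=1$, $\sem{e\oplus_pf}=p\sem e+\ol p\sem f$ and $\sem{e\seq f}=\sem e\sem f$. Moreover,
\[
\sem{e^{[p]}}=\ol p\,(1-p\sem e)^{-1}\quad\text{if }pE(e)<1,\qquad\text{and}\qquad\sem{e^{[1]}}=0\quad\text{for every }e.
\]
\end{lemma}

\begin{proof}
The first three identities are immediate from~\eqref{eq:sem}. We prove the fourth for all $e$ at once, by induction on the length of the word. It holds at $\epsilon$, and
\begin{align*}
\sem{e\seq f}(aw)&=\sum_h\partial_ae(h)\,\sem{h\seq f}(w)+E(e)\sem f(aw)\\
&=\sum_{uv=w}\sem e(au)\sem f(v)+\sem e(\epsilon)\sem f(aw)=(\sem e\sem f)(aw).
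\end{align*}
Now let $t=E(e)$ and $pt<1$. Since $1+\frac{pt}{1-pt}=\frac1{1-pt}$, the expressions $e^{[p]}$ and $e\seq e^{[p]}\oplus_p\one$ have the same value of $E$ and the same derivatives. Hence $\sem{e^{[p]}}=p\sem e\sem{e^{[p]}}+\ol p$, which gives the loop formula. It also gives $\sem{e^{[1]}}=0$ when $t<1$. When $t=1$, this holds by definition.
\end{proof}

\begin{theorem}[Soundness]
If $e\equiv f$, then $\sem e=\sem f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:series}, language equivalence is a congruence, and it satisfies \ax{Div}. The axioms without loops hold in every real algebra. For \ax{Unroll}, both sides denote $0$ if $p=1$, and otherwise the loop formula applies. The premises of \ax{Unique} give $(1-p\sem e)\sem g=\ol p\sem f$ with $E(e)=0$, so $\sem g=\sem{e^{[p]}}\sem f$.

For \ax{Tight}, let $r=pq/(1-\ol pq)$. If $q=1$, then $r=1$ and both sides denote $0$. If $q<1$, then $r<1$, and the claim follows from the loop formula together with
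\[
1-q(p\sem e+\ol p)=(1-\ol pq)(1-r\sem e),\qquad\ol q=(1-\ol pq)\,\ol r.\qedhere
\]
\end{proof}

\section{Completeness}\label{sec:complete}

\noindent\textbf{Step 1: Systems of equations.} A \emph{solution} of a \GPTS\ $(Q,o,M)$ is a family of expressions $x=(x_q)_{q\in Q}$ such that
\begin{equation}\label{eq:solution}
x_q\equiv o_q\cdot\one\oplus\bigoplus_{a,r}M_a(q,r)\cdot a\seq x_r\qquad\text{for all }q\in Q.
\end{equation}
The sum is well formed because of~\eqref{eq:gpts}. Salomaa's elimination of unknowns gives the following; see Appendix~\ref{app:systems}.

\begin{lemma}\label{lem:unique}
Every finite \GPTS\ has a solution, and any two of its solutions are componentwise related by $\equiv$.
\end{lemma}

\head{Step 2: Transporting solutions.} A \emph{simulation} from a \GPTS\ $\cB=(J,o',N)$ to a \GPTS\ $\cA=(Q,o,M)$ is a nonnegative $J\times Q$ matrix $T$ such that
\[
T\ones\le\ones,\qquad o'=To,\qquad N_aT=TM_a\quad\text{for all }a\in A.
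\]
For a family of expressions $x=(x_q)_{q\in Q}$, put $(Tx)_i=\bigoplus_qT(i,q)\cdot x_q$.

\begin{lemma}\label{lem:transport}
If $T$ is a simulation from $\cB$ to $\cA$ and $x$ solves $\cA$, then $Tx$ solves $\cB$.
\end{lemma}

\begin{proof}
Substitute~\eqref{eq:solution} and flatten, apply the simulation equations, and use distributivity:
\begin{align*}
(Tx)_i&\equiv(To)_i\cdot\one\oplus\bigoplus_{a,r}(TM_a)(i,r)\cdot a\seq x_r\\
&\equiv o'_i\cdot\one\oplus\bigoplus_{a,r}(N_aT)(i,r)\cdot a\seq x_r
\;\equiv\;o'_i\cdot\one\oplus\bigoplus_{a,j}N_a(i,j)\cdot a\seq(Tx)_j.\qedhere
\end{align*}
\end{proof}

\head{Step 3: Conditioning on termination.} The \emph{mass} of a state $q$ is $m_q=\sum_wL_q(w)$. Call a \GPTS\ \emph{total} if all its states have mass one.

\begin{lemma}\label{lem:condition}
Let $\cA=(Q,o,M)$ be a finite \GPTS. There is a total \GPTS\ $\hat\cA$ on $Q$ such that the diagonal matrix $D=\operatorname{diag}(m)$ is a simulation from $\cA$ to $\hat\cA$. States with equal languages in $\cA$ have equal languages in $\hat\cA$.
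\end{lemma}

\begin{proof}
The partial sums $s_n=\sum_{|w|<n}M_wo$ satisfy $s_0=0$ and $s_{n+1}=o+\sum_aM_as_n$, so $s_n\le\ones$ by~\eqref{eq:gpts}. They increase to $m$, and hence
\begin{equation}\label{eq:mass}
m\le\ones,\qquad m=o+\sum_aM_am.
\end{equation}
If $m_q>0$, put
\[
\hat o_q=\frac{o_q}{m_q},\qquad\hat M_a(q,r)=\frac{M_a(q,r)\,m_r}{m_q}.
\]
If $m_q=0$, put $\hat o_q=1$ and $\hat M_a(q,r)=0$. By~\eqref{eq:mass}, $\hat\cA=(Q,\hat o,\hat M)$ is a \GPTS.

We have $o=D\hat o$ and $M_aD=D\hat M_a$. In a row with $m_q>0$ this is the definition, and in a row with $m_q=0$ both sides vanish by~\eqref{eq:mass}. So $D$ is a simulation, and $M_wo=D\hat M_w\hat o$ for all $w$. The language of $q$ in $\hat\cA$ is therefore $L_q/m_q$ if $m_q>0$, while it is the point mass at $\epsilon$ if $m_q=0$. In either case it has mass one and depends only on $L_q$.
\end{proof}

\head{Step 4: The common system.} We can now prove completeness for total systems.

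\begin{lemma}\label{lem:common}
Let $y$ solve a finite total \GPTS\ $\cA=(Q,o,M)$. If $L_q=L_r$, then $y_q\equiv y_r$.
\end{lemma}

\begin{proof}
Consider the pairs of nonnegative row vectors that generate the same series:
\[
K=\bigl\{(u,v)\in\mathbb R_{\ge0}^Q\times\mathbb R_{\ge0}^Q\;\bigm|\;uM_wo=vM_wo\text{ for all }w\in A^*\bigr\}.
\]
Totality says that $\sum_wM_wo=\ones$. Summing over $w$ thus gives $u\ones=v\ones$ for every $(u,v)\in K$.

Regard a pair as one vector with $2|Q|$ coordinates. For each set of coordinates that is the support of a nonzero element of $K$, choose one element of $K$ with that support, and scale it so that $u\ones=v\ones=1$. This gives a finite family $k_i=(u_i,v_i)$, $i\in J$. It contains $(\delta_q,\delta_r)$, since this pair is in $K$ and is the only candidate with its support.

Every $k\in K$ is a nonnegative linear combination of the $k_i$, by induction on the size of its support. Indeed, if $k\ne0$, take the $k_i$ with the same support and the largest $\lambda$ with $k-\lambda k_i\ge0$. Then $k-\lambda k_i$ is in $K$ and has smaller support.

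For each letter $a$, the pair $(u_iM_a,v_iM_a)$ is in $K$, so it equals $\sum_jN_a(i,j)\,k_j$ for some $N_a(i,j)\ge0$. Let $U$ and $V$ be the matrices with rows $u_i$ and $v_i$, and put $o'=Uo$. Then
\[
U\ones=V\ones=\ones,\qquad o'=Uo=Vo,\qquad N_aU=UM_a,\qquad N_aV=VM_a.
\]
The triple $\cB=(J,o',N)$ is a \GPTS, because
\[
o'+\sum_aN_a\ones=Uo+\sum_aN_aU\ones=U\Bigl(o+\sum_aM_a\ones\Bigr)\le U\ones=\ones .
\]
So $U$ and $V$ are simulations from $\cB$ to $\cA$. By Lemma~\ref{lem:transport}, both $Uy$ and $Vy$ solve $\cB$, and by Lemma~\ref{lem:unique} they agree up to $\equiv$. At the index of $(\delta_q,\delta_r)$, this says that $y_q\equiv y_r$.
\end{proof}

\begin{example}
The construction in Step 4 can fail without Step 3. Take states $q,r,s,t$, where $o_s=\frac13$, $o_t=1$ and $o_q=o_r=0$, and where the only nonzero transitions are
\[
M_a(q,s)=M_b(r,s)=\tfrac34,\qquad M_b(q,t)=M_a(r,t)=\tfrac14 .
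\]
Both $q$ and $r$ generate each of the words $a$ and $b$ with probability $\frac14$. The pair $(\delta_q,\delta_r)$ moves to $(\frac34\delta_s,\frac14\delta_t)$ on $a$ and to $(\frac14\delta_t,\frac34\delta_s)$ on $b$. To write either of these as a combination of pairs of subdistributions takes weight at least $\frac34$. The total is at least $\frac32$, which violates~\eqref{eq:gpts}. After conditioning, the two pairs become $\frac12(\delta_s,\delta_t)$ and $\frac12(\delta_t,\delta_s)$.
\end{example}

\begin{theorem}[Completeness]
If $\sem e=\sem f$, then $e\equiv f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite}, some finite set $Q$ closed under successors contains both $e$ and $f$. Let $\cA$ be its \GPTS. By Lemma~\ref{lem:expansion}, the family $x_q=q$ solves $\cA$.

Take $\hat\cA$ and $D$ from Lemma~\ref{lem:condition}, and a solution $y$ of $\hat\cA$ from Lemma~\ref{lem:unique}. By Lemma~\ref{lem:transport}, $Dy$ also solves $\cA$, so uniqueness gives $q\equiv m_q\cdot y_q$ for all $q\in Q$. Since $\sem e=\sem f$, we have $m_e=m_f$, and $e$ and $f$ have the same language in $\hat\cA$. Lemma~\ref{lem:common} gives $y_e\equiv y_f$, and so
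\[
e\equiv m_e\cdot y_e\equiv m_f\cdot y_f\equiv f.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved the soundness and completeness theorem of~\cite{RS} in full. The semantic content of the completeness proof lies in Lemmas~\ref{lem:condition} and~\ref{lem:common}, which use matrix arithmetic and the limit of a bounded increasing sequence. No use is made of coalgebras, rational fixpoints, congruences of convex algebras, topological fixed point theorems, or an intermediate calculus for bisimilarity.

\head{Related work.} The calculus, its semantics and the theorem are due to R\'o\.zowski and Silva~\cite{RS}, who built on the trace calculus of Silva and Sokolova~\cite{SS}. Lemmas~\ref{lem:sums}, \ref{lem:finite}, \ref{lem:expansion} and~\ref{lem:unique} all have counterparts in~\cite{RS}. Our proofs of them are compact versions of the usual arguments, which go back to Stone~\cite{Stone}, Antimirov~\cite{Antimirov} and Salomaa~\cite{Salomaa}. Interpreting weighted expressions as power series is likewise classical.

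Connecting equivalent weighted automata by simulations, also called conjugacies, is an established technique; see Bloom and \'Esik~\cite{BE}, B\'eal, Lombardy and Sakarovitch~\cite{BLS}, and \'Esik and Maletti~\cite{EM}. The work closest to ours is that of Sokolova and Woracek~\cite{SW18}. The idea behind Step 4 is the one they use for nonnegative real weights: intersect a subspace of equivalent pairs with the positive orthant, and take finitely many generators. They appeal to Minkowski's theorem for the generators, where we use the support reduction familiar from Carath\'eodory's theorem. For generative systems they need a more involved argument, which uses rescaled simplices and Kakutani's theorem to obtain a zig-zag with three intermediate nodes. Our chain $\cA\to\hat\cA\leftarrow\cB\to\hat\cA\leftarrow\cA$ has the same shape.

The rescaling in Step 3 is also known. It is a Doob transform, called weight pushing in automata theory~\cite{MR}, and Agarwal and Thakkar~\cite{AT} recently used it for a normal form and a Kleene theorem for stochastic languages. What we add is the observation that applying this explicit rescaling first makes the system of pairs probabilistic, so that Salomaa's argument applies directly. We have not found this proof in the literature. The later completeness theorem for infinite traces by C\^irstea et al.~\cite{Cirstea} concerns a different calculus and semantics, and again goes through proper functors.

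\head{Future work.} The common system in Step 4 has fewer than $4^{|Q|}$ states. It would be interesting to know whether equivalent expressions always admit derivations with polynomially many steps.

\appendix

\section{Finite sums}\label{app:sums}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Use \ax{C2} and \ax{C3} to remove all choices with parameter $0$ or $1$. The change of parameters $(p,q)\mapsto(pq,\ol pq/(1-pq))$ in \ax{C4} is a bijection of $(0,1)^2$: the preimage of $(s,t)$ is given by $q=s+\ol st$ and $p=s/q$. So \ax{C4} rebrackets in either direction, and together with \ax{C3} it lets us arrange the leaves in any order and with any bracketing.

Gather the occurrences of each variable and merge them by \ax{C1}. We reach a term $z_1\oplus_{p_1}(z_2\oplus_{p_2}(\cdots z_n))$ whose variables are distinct and listed in a fixed order, with all $p_i\in(0,1)$. Every step preserves the distribution, and a term of this form is determined by its distribution.
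\end{proof}

\section{Derivatives}\label{app:derivatives}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Define finite sets by $P(\zero)=P(\one)=\emptyset$, $P(a)=\{\one\}$, $P(e\oplus_pf)=P(e)\cup P(f)$, and
\[
P(e\seq f)=\{h\seq f\mid h\in P(e)\}\cup P(f),\qquad P(e^{[p]})=\{h\seq e^{[p]}\mid h\in P(e)\}.
\]
A successor of $e\oplus_pf$ is a successor of $e$ or of $f$. A successor of $h\seq f$ is either $h'\seq f$ for a successor $h'$ of $h$, or a successor of $f$. A successor of $e^{[p]}$ is $h\seq e^{[p]}$ for a successor $h$ of $e$. By induction on $e$, it follows that $P(e)$ contains every successor of every member of $\{e\}\cup P(e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
We use structural induction. The cases $\zero$ and $\one$ are immediate, and the case $a$ is \ax{S1}. For $e\oplus_pf$, expand $e$ and $f$ and flatten. For $e\seq f$, expand $e$ and distribute. By \ax{1S} and \ax{S} we obtain
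\[
e\seq f\equiv E(e)\cdot f\oplus\bigoplus_{a,h}\partial_ae(h)\cdot a\seq(h\seq f).
\]
Expanding the first occurrence of $f$ on the right and flattening gives the claim.

For $e^{[p]}$, let $t=E(e)$. The expansion of $e$ can be regrouped as $e\equiv g\oplus_{\ol t}\one$, where $g=\bigoplus_{a,h}(\partial_ae(h)/\ol t)\cdot a\seq h$ if $t<1$, and $g=\zero$ if $t=1$. If $pt=1$, then $e^{[p]}\equiv\one^{[1]}\equiv\zero$ by \ax{Div}, as required. Otherwise, \ax{Tight} and \ax{S1} give $e^{[p]}\equiv g^{[r]}$ for $r=p\ol t/(1-pt)$. By \ax{Unroll}, distributivity and \ax{S},
\[
e^{[p]}\equiv g\seq e^{[p]}\oplus_r\one\equiv\frac{\ol p}{1-pt}\cdot\one\oplus\bigoplus_{a,h}\frac{p\,\partial_ae(h)}{1-pt}\cdot a\seq(h\seq e^{[p]}),
\]
which is the required expansion. This includes the case $t=1$, in which $r=0$ and every $\partial_ae$ vanishes.
\end{proof}

\section{Solving systems of equations}\label{app:systems}

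\begin{proof}[Proof of Lemma~\ref{lem:unique}]
A \emph{guarded term} is built by the operations $\oplus_p$ from leaves of two kinds: expressions, and products $g\seq X$, where $X$ is an unknown and $g$ is an expression with $E(g)=0$. We identify terms that are related by $\equiv$ under every substitution of expressions for the unknowns. If $t$ is guarded and $h\in\Exp$, then $h\seq t$ is guarded too, by \ax{D2}, \ax{S} and $E(h\seq g)=E(h)E(g)$. Consequently, substituting a guarded term for an unknown preserves guardedness.

The right-hand sides of~\eqref{eq:solution} are guarded. It thus suffices to show that every system $X_i\equiv t_i$ ($1\le i\le n$) of guarded terms in $X_1,\dots,X_n$ has exactly one solution up to $\equiv$. We use induction on $n$, the case $n=0$ being trivial.

Let $p$ be the total weight in $t_n$ of the leaves $g_k\seq X_n$. Collecting these leaves by Lemma~\ref{lem:sums} and \ax{D1}, we can write the last equation as
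\begin{equation}\label{eq:last}
X_n\equiv g\seq X_n\oplus_ps.
\end{equation}
Here $g$ is a choice among the $g_k$, so that $E(g)=0$, and $s$ is a guarded term without $X_n$. (Take $g=\zero$ if $p=0$, and $s=\zero$ if $p=1$.) Under any substitution, \eqref{eq:last} holds if and only if $X_n\equiv g^{[p]}\seq s$. One direction is \ax{Unique}. The other follows from
\[
g^{[p]}\seq s\equiv(g\seq g^{[p]}\oplus_p\one)\seq s\equiv g\seq(g^{[p]}\seq s)\oplus_ps .
\]
Substitute the guarded term $g^{[p]}\seq s$ for $X_n$ in the first $n-1$ equations. The solutions of the original system are exactly the solutions of this smaller guarded system, extended by $X_n\equiv g^{[p]}\seq s$. The induction hypothesis gives both existence and uniqueness.
\end{proof}

\end{document}
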